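\documentclass{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\F{\mathbb F}
\def\Fa{\overline{\mathbb F}_p}
\def\Z{\mathbb Z}
\def\acl{\mathrm{acl}}
\def\Scl{\Sigma\mathrm{cl}}
\def\Fix{\mathrm{Fix}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Hom{\mathrm{Hom}}
\def\id{\mathrm{id}}

\begin{document}

\title{Endomorphisms of Stable and NIP Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{definable endomorphism, bounded automorphism, difference field, stable field, NIP, Frobenius}
\subjclass[2020]{03C45, 03C60, 12H10, 12L12}

\begin{abstract}A definable endomorphism of an infinite NIP field of positive characteristic is a power of the Frobenius up to a factor of finite order; this factor is trivial if the field is stable or separably closed. In any characteristic, a stable theory defines an endomorphism of an infinite field other than a power of the Frobenius if and only if it interprets an infinite field which is not separably closed. Hence the bounded automorphisms of a superstable field, or of a stable field of positive characteristic, are powers of the Frobenius, whatever the additional structure.\end{abstract}
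\maketitle

\section*{Introduction}
Lascar's work \cite{La92} on the simplicity of automorphism groups singles out the {\em bounded} automorphisms, those $\sigma$ which satisfy $\sigma(a)\in\acl(A,a)$ for one small set $A$ and all $a$. For a pure algebraically closed field they are the powers of the Frobenius, by results of Lascar and Ziegler. Blossier, Hardouin and Martin-Pizarro \cite{BHMP} determined them for several theories of fields with operators, with the larger $\Sigma$-closure in place of $\acl$, and their description is used in the simplicity theorems of \cite{BCHMP}. Wagner \cite{Wa20} then divided the problem in two. He proved that a $\Sigma$-bounded automorphism of a field in a simple theory is always definable. He also listed the definable endomorphisms, but only when the language consists of a Pfaffian family of operators and the algebraic closure is known explicitly. It remains to find the definable endomorphisms of a field when all we know is that its theory is tame.

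Simplicity is too weak for this, as a generic automorphism has a simple theory \cite{CH99}. For stable fields the problem is an old one. Macintyre asked whether a field of finite Morley rank can carry a definable automorphism which is not a power of the Frobenius (\cite[Question B35]{BN94}, see also \cite{Bo23}). Hrushovski \cite[Proposition 3]{Hr89} showed that a non-trivial definable automorphism of a superstable field has a finite fixed field. This settles the superstable case in characteristic zero, but not in characteristic $p$. Milliet \cite{Mi19} studied stable, simple and NIP difference fields; he proved in particular that in the stable case in characteristic $p$ the fixed field is finite or of finite codegree. None of these results excludes an automorphism whose fixed field stays finite after every twist by the Frobenius.

We solve the problem for all NIP fields of positive characteristic, and reduce it for stable fields of characteristic zero to a question about pure fields. No rank is assumed, and endomorphisms need not be surjective. Write $\varphi$ for the Frobenius, which is the identity in characteristic zero.
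\begin{enumerate}
\item If $\sigma$ is a definable endomorphism of an infinite NIP field of characteristic $p>0$, then $\sigma^m=\varphi^{km}$ for some $k\in\Z$ and some $m\ge1$ prime to $p$. If the field is separably closed or stable, then $\sigma=\varphi^k$ (Theorems \ref{main} and \ref{stablep}).
\item In a stable theory, all definable endomorphisms of infinite definable fields are powers of $\varphi$ if and only if all infinite definable fields are separably closed (Theorem \ref{equivalence}). In particular they are powers of $\varphi$ in every superstable theory.
\end{enumerate}
So adding {\em any} new endomorphism to a separably closed field of characteristic $p$ produces the independence property. Macintyre's question is the special case of finite Morley rank. In (1) the exponent $m$ is needed, and so is the restriction on the characteristic (Remark \ref{sharp}). By (2), the triviality of definable endomorphisms of all stable fields of characteristic zero is equivalent to the stable fields conjecture in that characteristic, which we do not decide.

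The main step for (1) takes place in $\Fa$. By the box principle, an automorphism which is not a power of $\varphi$ agrees on suitable subfields $\F_{p^n}$ with $\varphi^r$, where $|r|$ is large but much smaller than $n$. There we can solve difference equations by Weil's bound. Having many solutions does not yet contradict stability, since quantifier-free formulas in difference fields are stable. We therefore use an existentially definable bilinear form on the solutions of two adjoint additive equations, and a monodromy computation shows that it has unbounded rank. In characteristic zero the argument is different: we find $t$ with $\sigma(t)=t+1$, and order its powers by a formula.

\section{Preliminaries}
Here we fix the terminology and collect the facts we shall quote. {\em Definable} means definable with parameters, possibly in an imaginary sort. A {\em difference field} is a field $K$ with a ring endomorphism $\sigma$, considered in the language $\{0,1,+,-,\cdot,\sigma\}$. Stability and NIP pass to definable structures, so it suffices to study stable and NIP difference fields.

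\begin{definition} Let $(K,\sigma)$ be a difference field. The map $\psi=\sigma\varphi=\varphi\sigma$ embeds $(K,\sigma)$ into itself. We denote by $(K^*,\sigma)$ the direct limit of $K\to K\to\cdots$ along $\psi$, and identify $K$ with the first term.\end{definition}
Thus $\psi$ is an automorphism of $(K^*,\sigma)$, and any finite tuple of $K^*$ is moved into $K$ by a power of $\psi$. In particular $\sigma$ and $\varphi$ are bijective on $K^*$. Identities such as $\sigma^m=\varphi^{km}$ are read in $K^*$, and $\sigma$ is a {\em power of the Frobenius} if $\sigma=\varphi^k$ for some $k\in\Z$.

\begin{definition} An {\em independent pair} for $(K,\sigma)$ consists of two existential formulas $\theta_0(\bar x,\bar y)$ and $\theta_1(\bar x,\bar y)$ without parameters such that
\begin{enumerate}
\item $\theta_0\land\theta_1$ has no solution in $K$, and
\item for every $d$ there are tuples $\bar a_i$ for $1\le i\le d$ and $\bar b_I$ for $I\subseteq\{1,\ldots,d\}$ in $K$ satisfying $\theta_1(\bar a_i,\bar b_I)$ if $i\in I$, and $\theta_0(\bar a_i,\bar b_I)$ if $i\notin I$.
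\end{enumerate}\end{definition}

\begin{lemma}\label{transfer} If $(K^*,\sigma)$ has an independent pair, then $(K,\sigma)$ has the independence property.\end{lemma}
\begin{proof} Moving witnesses by a power of $\psi$, we see that $K$ and $K^*$ satisfy the same existential sentences. Conditions (1) and (2) are expressed by such sentences and their negations. So they hold in $K$, where $\theta_1$ has the independence property.\end{proof}
In $K^*$ we may use $\sigma^{-1}$ and $\varphi^{-1}$ when writing existential formulas, as they can be removed at the cost of further existential quantifiers.

\begin{fact}[{\cite[Theorem 4.3 and Corollary 4.5]{KSW}}]\label{KSW} An infinite NIP field of characteristic $p>0$ has no Artin--Schreier extension, and contains $\Fa$.\end{fact}

\begin{fact}[{\cite[Chapters 1 and 5]{Po01}}]\label{generic} A stable integral domain is a field. An infinite stable field has a unique generic type, which is the same for addition and for multiplication. This type is invariant under translations, non-zero scalings and inversion, and lies in no proper definable multiplicative subgroup.\end{fact}

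We use Weil's theorem \cite{We48} in the following form.
\begin{fact}\label{Weil} An absolutely irreducible affine curve over $\F_Q$ of degree at most $\delta$ has an $\F_Q$-rational point if $Q\ge\delta^4$.\end{fact}
Indeed, the smooth projective model has genus $g\le(\delta-1)(\delta-2)/2$. So it has at least $Q+1-2g\sqrt Q\ge1+\delta^2(3\delta-2)>\delta$ rational points, and at most $\delta$ of them lie at infinity.

\section{Automorphisms of the algebraic closure of a finite field}
In this section the characteristic is $p>0$. We show that the action of $\sigma$ on $\Fa$ can by itself force the independence property in every difference field containing $\Fa$.

\begin{lemma}\label{box} Let $\sigma$ be an automorphism of $\Fa$ which is not a power of the Frobenius, and $N\ge1$. Then there are a positive multiple $n$ of $p$ and an integer $r$ such that
$$N\le|r|\le n/N\qquad\text{and}\qquad\sigma=\varphi^r\text{ on }\F_{p^n}.$$\end{lemma}
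\begin{proof} Choose a positive multiple $n_0$ of $p$ such that $\sigma$ differs on $\F_{p^{n_0}}$ from each $\varphi^i$ with $|i|<N$. Put $M=n_0\cdot N!$, and take $s\in\Z$ with $\sigma=\varphi^s$ on $\F_{p^M}$. By Dirichlet's box principle there are integers $1\le j\le N$ and $h$ with $|js/M-h|\le1/N$. Let $n=M/j$ and $r=s-hn$. Then $|r|\le n/N$ and $n_0\mid n\mid M$. Hence $\sigma=\varphi^s=\varphi^r$ on $\F_{p^n}$, and $|r|\ge N$ by the choice of $n_0$.\end{proof}

Now fix $r\ge2$ and put $q=p^r$. Consider the polynomials
$$f(T,X)=X^q+TX^p+X\qquad\text{and}\qquad f^*(T,Y)=Y^q+T^{q/p}Y^{q/p}+Y,$$
both of total degree $q$. For $t,x,y$ in a perfect field let
$$B(t,x,y)=x(ty)^{1/p}+\sum_{i=0}^{r-1}\big(xy^{1/q}\big)^{p^i}.$$
This is additive in $x$ and in $y$, and $B^q$ is a polynomial over $\F_p$. By telescoping we obtain
\begin{equation}\label{adjoint}\begin{aligned}
B(t,x,y)^p-B(t,x,y)&=tx^py-x(ty)^{1/p}+x^qy-xy^{1/q}\\
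&=y\,f(t,x)-x\,f^*(t,y)^{1/q},\end{aligned}\end{equation}
and also
\begin{equation}\label{root}B(t,x,y)=x(ty)^{1/p}+z^q-z\qquad\text{whenever }z^p-z=xy^{1/q}.\end{equation}

Let $t$ be transcendental over $\F_p$, and let $V$ and $W$ be the sets of roots of $f(t,X)$ and of $f^*(t,Y)$ in an algebraic closure of $\F_p(t)$. The two polynomials are additive with derivative $1$, so $V$ and $W$ are $\F_p$-vector spaces of dimension $r$, consisting of separable elements. By \eqref{adjoint}, the map $B(t,\cdot,\cdot)$ restricts to a bilinear form $V\times W\to\F_p$, which is invariant under the absolute Galois group of $\F_p(t)$. For $y\ne0$ the polynomial $B(t,X,y)$ has degree exactly $q/p$, and cannot vanish on all of $V$. So the form is non-degenerate, and identifies the Galois module $W$ with the dual of $V$.

The next lemma is a case of Abhyankar's results on trinomials \cite{Ab94}. We give a direct proof.
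\begin{lemma}\label{monodromy} The Galois group $G\le\GL(V)$ of $f(t,X)$ over $\Fa(t)$ contains $\SL(V)$.\end{lemma}
\begin{proof} The polynomial $f(t,X)/X=(X^{q-1}+1)+tX^{p-1}$ has degree one in $t$, with coprime coefficients. It is thus irreducible over $\Fa(t)$, and $G$ is transitive on $V\setminus\{0\}$.

Let $J\le G$ be the Galois group of $f(t,X)$ over the complete field $\Fa((1/t))$, and let $v$ be the valuation, with $v(t)=-1$. The Newton polygon of $f(t,X)/X$ has vertices $(0,0)$, $(p-1,-1)$ and $(q-1,0)$. So there are $p-1$ roots of valuation $1/(p-1)$ and $q-p$ roots of valuation $-1/(q-p)$. Hence
$$L=\{x\in V:v(x)>0\}$$
is a $J$-invariant line. An element of $V\setminus L$ generates a separable extension of ramification index at least $q-p$, and so has at least $q-p$ conjugates. It follows that $J$ is transitive on $V\setminus L$. In particular $p$ divides $|J|$, and $V/L$ is an irreducible $J$-module.

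As the residue field is algebraically closed, $J$ is its own inertia group. The wild inertia group $P$ is thus a normal Sylow $p$-subgroup of $J$, and $P\ne1$. The fixed space of $P$ in $V/L$ is non-zero and $J$-invariant, so $P$ acts trivially on $V/L$. It also acts trivially on $L$, which has order $p$. Therefore $g\mapsto g-1$ identifies $P$ with a non-zero $J$-submodule of $\Hom(V/L,L)$. The latter module is irreducible, being the dual of $V/L$ twisted by a character. So $P$ contains all transvections with centre $L$. Since $G$ is transitive on lines, it contains all transvections, and these generate $\SL(V)$.\end{proof}

\begin{lemma}\label{points} Let $1\le d<r$, and let $Q\ge q^{8d}$ be a power of $p$. Then there are $t_0,a_1,\ldots,a_d,b_1,\ldots,b_d$ in $\F_Q$ with $B(t_0,a_i,b_j)=\delta_{ij}$ for all $i,j$.\end{lemma}
\begin{proof} Let $\Omega$ be the set of all $(\bar x,\bar y)\in V^d\times W^d$ with $B(t,x_i,y_j)=\delta_{ij}$ for all $i,j$. As $W$ is the dual of $V$, an element of $\Omega$ amounts to a linearly independent tuple $\bar x$ together with a complement $\bigcap_j\ker y_j$ of its span. So $\Omega$ is non-empty and $\GL(V)$ is transitive on it. The complement is non-zero, so we may adjust determinants there, and $\SL(V)$ is transitive on $\Omega$ as well.

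Fix $\omega\in\Omega$. The set $\Omega$ is Galois-invariant over $\F_p(t)$, and by Lemma \ref{monodromy} it is a single orbit over $\Fa(t)$. Hence
$$[\F_p(t,\omega):\F_p(t)]=|\Omega|=[\Fa(t,\omega):\Fa(t)].$$
Thus $\F_p(t,\omega)$ is linearly disjoint from $\Fa$ over $\F_p$, and the locus $C$ of $(t,\omega)$ over $\F_p$ is an absolutely irreducible curve.

The $2d$ equations $f(T,X_i)=0$ and $f^*(T,Y_i)=0$ define a closed set which contains $C$ and is finite over the $T$-line. So $C$ is one of its components, and $\deg C\le q^{2d}$ by B\'ezout's inequality. By Fact \ref{Weil} there is a point $(t_0,\bar a,\bar b)\in C(\F_Q)$. The polynomial equations $B(T,X_i,Y_j)^q=\delta_{ij}$ hold at $(t,\omega)$, hence at this point.\end{proof}

\begin{theorem}\label{IP} Let $(K,\sigma)$ be a difference field containing $\Fa$. If the restriction of $\sigma$ to $\Fa$ is not a power of the Frobenius, then $(K,\sigma)$ has the independence property.\end{theorem}
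\begin{proof} By Lemma \ref{transfer} we may assume $K=K^*$, provided we find an independent pair. We are then free to replace $\sigma$ by $\sigma^{-1}$. So we may assume that for infinitely many $N$ the conclusion of Lemma \ref{box} holds with $r>0$.

For $e\in\{0,1\}$ let $\theta_e(x;y,w)$ be the formula
$$\exists z\ \big(z^p-z=x\,\sigma^{-1}(y)\ \land\ x(wy)^{1/p}+\sigma(z)-z=e\big).$$
Two solutions $z$ of the first equation differ by an element of $\F_p$, and give the same value of $\sigma(z)-z$. So $\theta_0\land\theta_1$ has no solution.

Given $d\ge1$, take $N\ge8pd$ and $n,r$ as in Lemma \ref{box}, with $r>0$. Put $q=p^r$ and $Q=p^{n/p}$. Then $d<r$, and $Q\ge q^{8d}$ because $n\ge Nr\ge8pdr$. Let $t_0,\bar a,\bar b$ in $\F_Q$ be given by Lemma \ref{points}, and put $b_I=\sum_{j\in I}b_j$ for $I\subseteq\{1,\ldots,d\}$. By additivity $B(t_0,a_i,b_I)$ is $1$ if $i\in I$, and $0$ otherwise.

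Now $a_i\sigma^{-1}(b_I)=a_ib_I^{1/q}$ lies in $\F_Q$, so it equals $z^p-z$ for some $z\in\F_{Q^p}=\F_{p^n}$. Then $\sigma(z)=z^q$, and \eqref{root} yields
$$a_i(t_0b_I)^{1/p}+\sigma(z)-z=B(t_0,a_i,b_I).$$
Thus $\theta_1(a_i;b_I,t_0)$ holds for $i\in I$, and $\theta_0(a_i;b_I,t_0)$ holds for $i\notin I$.\end{proof}

The form $B$ is the pairing of Elkies and Poonen between the roots of an additive polynomial and those of its adjoint \cite{Po96}. The idea that such a pairing is definable from $\sigma$, and causes instability, comes from an example of Chatzidakis and Hrushovski \cite[Section 6]{CH99}. Their field is existentially closed, so the necessary solutions are there for free; in our case Lemmas \ref{box} and \ref{points} provide them. Point counts in finite fields equipped with a comparatively small power of the Frobenius also appear in Zou's work on pseudofinite difference fields \cite{Zo21}.

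\section{Endomorphisms of NIP fields}
We now pass from $\Fa$ to the whole field. This step follows ideas of Kaplan, Scanlon and Wagner \cite{KSW}, which Milliet \cite{Mi19} adapted to difference fields. We need it for maps $\varphi^{-k}\sigma$ which may fail to preserve $K$, so we give a short direct argument. The first two statements hold in any characteristic.

\begin{lemma}\label{interpolation} Let $\tau$ be an automorphism of infinite order of a field $E$, and $d\ge1$. There are $a_1,\ldots,a_d\in E$ such that for all $e_1,\ldots,e_d\in E$ there is $b\in E$ with $a_ib-e_i\in(\tau-1)E$ for all $i$.\end{lemma}
\begin{proof} By Dedekind's lemma $\tau^0,\ldots,\tau^{d-1}$ are linearly independent over $E$. So we can choose the $a_i$ such that the matrix $(\tau^j(a_i))_{1\le i\le d,\,0\le j<d}$ is invertible. Take $c_j\in E$ with $\sum_j\tau^j(a_i)c_j=e_i$ for all $i$, and put $b=\sum_j\tau^{-j}(c_j)$. Modulo $(\tau-1)E$ every element is congruent to its images under the powers of $\tau$. Hence
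$$a_ib=\sum_ja_i\tau^{-j}(c_j)\equiv\sum_j\tau^j(a_i)c_j=e_i$$
for all $i$.\end{proof}

\begin{corollary}\label{shift} Let $(K,\sigma)$ be NIP and $k\in\Z$. If the automorphism $\tau=\varphi^{-k}\sigma$ of $K^*$ has infinite order, there is $t\in K$ with $\tau(t)=t+1$.\end{corollary}
\begin{proof} Suppose not. As $\psi$ commutes with $\tau$, there is no such $t$ in $K^*$ either. So the formulas $\exists z\,(xy=e+\tau(z)-z)$ for $e=0$ and $e=1$ have no common solution in $K^*$. By Lemma \ref{interpolation} they form an independent pair, contradicting Lemma \ref{transfer}.\end{proof}

\begin{theorem}\label{main} Let $(K,\sigma)$ be an infinite NIP difference field of characteristic $p>0$. Then there are $k\in\Z$ and $m\ge1$ prime to $p$ such that
$$\sigma^m=\varphi^{km}.$$
If $K$ is separably closed, then $\sigma=\varphi^k$.\end{theorem}
\begin{proof} By Fact \ref{KSW} we have $\Fa\subseteq K$, and by Theorem \ref{IP} there is $k\in\Z$ with $\sigma=\varphi^k$ on $\Fa$. Let $\tau$ be the automorphism $\varphi^{-k}\sigma$ of $K^*$. Then
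$$F=\{x\in K:\tau(x)=x\}$$
is a definable subfield of $K$ containing $\Fa$. It is infinite and NIP, so it has no Artin--Schreier extension.

If $t\in K$ satisfied $\tau(t)=t+1$, then $t^p-t\in F$ and $t\notin F$, which is impossible. By Corollary \ref{shift} the order $m$ of $\tau$ is therefore finite, and $\sigma^m=\varphi^{km}$.

Suppose that $p$ divides $m$. Then $1$ has trace zero in the cyclic extension $K^*/\Fix(\tau)$. By the additive form of Hilbert's Theorem 90 there is $t\in K^*$ with $\tau(t)=t+1$. A power of $\psi$ moves $t$ into $K$, a contradiction.

Finally, if $K$ is separably closed, then $K^*$ is algebraically closed. By the theorem of Artin and Schreier, an algebraically closed field of positive characteristic has no non-trivial automorphism of finite order. So $\tau=\id$.\end{proof}

For automorphisms this is a complete classification relative to pure fields.
\begin{corollary}\label{classification} Let $\sigma$ be an automorphism of an infinite field $K$ of characteristic $p>0$. Then $(K,\sigma)$ is NIP if and only if $\sigma=\varphi^k\tau$, where $k\in\Z$ and $\tau$ is an automorphism of $K$ of finite order whose fixed field is NIP as a pure field. Here $k=0$ unless $K$ is perfect.\end{corollary}
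\begin{proof} Suppose $(K,\sigma)$ is NIP, and take $k$ and $m$ from Theorem \ref{main}. As $\varphi^{km}$ permutes $K$, either $k=0$ or $K$ is perfect. In both cases $\tau=\varphi^{-k}\sigma$ is a definable automorphism of $K$ of finite order, and its fixed field is NIP. Conversely, if $\tau$ has finite order, then $K$ is a finite Galois extension of $\Fix(\tau)$. So $(K,\tau)$, and with it $(K,\varphi^k\tau)$, is definable in the pure field $\Fix(\tau)$.\end{proof}

\begin{remark}\label{sharp}\begin{enumerate}
\item Every order $m$ prime to $p$ occurs. The Hahn field $\Fa((x^{\Z[1/p]}))$ is NIP by \cite[Theorem 5.9]{KSW}, and adjoining $x^{1/m}$ gives a cyclic extension of degree~$m$.
\item In characteristic zero there are NIP automorphisms of infinite order. The fraction field of the Witt vectors over $\Fa$, with the lift of the Frobenius, is an example \cite{Ri17}. By Theorem \ref{main} the powers of this lift are the only NIP automorphisms of that field. Indeed, the valuation ring is definable without parameters, and an automorphism is determined by its action on the residue field.
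\end{enumerate}\end{remark}

\section{Endomorphisms of stable fields}
The stable fields conjecture asserts that an infinite stable field is separably closed. Conant, Freitag, Terry and Ye have recently established it in positive characteristic. As their paper is still a preprint, we include a short proof, which rests on the idea of \cite[Proposition 2.4]{CFTY}.

\begin{fact}[\cite{CFTY}]\label{CFTY} An infinite stable field of characteristic $p>0$ is separably closed.\end{fact}
\begin{proof} Otherwise some finite extension $E$ has a cyclic extension of prime degree $\ell$. The field $E$ is stable, and we may take it sufficiently saturated. By Fact \ref{KSW} we have $\ell\ne p$ and $\Fa\subseteq E$. So the group $H$ of $\ell$-th powers is proper in $E^\times$, by Kummer theory. Let $b$ be generic over $\Fa$. For distinct $c,c'\in\Fa$ the element $(b-c')/(b-c)=1+(c-c')/(b-c)$ is generic, and is not in $H$, by Fact \ref{generic}.

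Let $n$ be a positive multiple of $\ell-1$, so that $p^n\equiv1$ modulo $\ell$. For $c\in\Fa$ we have $b^{p^n}-c=(b-c^{1/p^n})^{p^n}\in(b-c^{1/p^n})H$. Hence $(b^{p^n}-c)/(b-c)\in H$ if and only if $c\in\F_{p^n}$. For $n=2^i(\ell-1)$ these fields form a strictly increasing chain, so the formula $(y-x)/(b-x)\in H$ has the order property.\end{proof}

\begin{theorem}\label{stablep} If $(K,\sigma)$ is an infinite stable difference field of characteristic $p>0$, then $\sigma$ is a power of the Frobenius.\end{theorem}
\begin{proof} A stable structure is NIP, so Theorem \ref{main} applies, and $K$ is separably closed by Fact \ref{CFTY}.\end{proof}

In characteristic zero, a rank computation shows that $x\mapsto\sigma(x)/x$ would be surjective in a superstable field with $\sigma\ne\id$, and a solution of $\sigma(x)=-x$ then gives a contradiction. Without a rank we have no such surjectivity. We shall see instead that its failure defines an order.

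\begin{theorem}\label{stable0} Let $(K,\sigma)$ be a stable difference field of characteristic zero, all of whose definable subfields are algebraically closed. Then $\sigma=\id$.\end{theorem}
\begin{proof} Suppose $\sigma\ne\id$. The field $F=\Fix(\sigma)$ is algebraically closed, so $\sigma$ has infinite order. Consider the definable multiplicative group
$$D=\{\sigma(x)/x:x\in K^\times\}.$$
If $\sigma(x)=-x$ with $x\ne0$, then $x^2\in F$ and $x\notin F$. This is impossible, so $-1\notin D$.

By Corollary \ref{shift} the set $S=\{t\in K:\sigma(t)=t+1\}$ is non-empty. Note that $0\notin S$ and $S+F=S$. Put
$$A=\{c\in F:(t+c)/t\in D\text{ for all }t\in S\}.$$
We have $1\in A$, since $(t+1)/t=\sigma(t)/t$ for $t\in S$. If $c,c'\in A$ and $t\in S$, then $t'=t-c'\in S$, and
$$\frac{t+c-c'}{t}=\frac{t'+c}{t'}\cdot\Big(\frac{t'+c'}{t'}\Big)^{-1}\in D.$$
So $A$ is a definable additive group. Its ring of multipliers
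$$R=\{a\in F:aA\subseteq A\}$$
is a definable subring of $F$, and $R\subseteq A$ because $1\in A$. By Fact \ref{generic} it is a field, and by hypothesis it is algebraically closed.

Fix $t\in S$. For $n\ge1$ both $t^n-1$ and $t^n+1$ are products of $n$ factors $t+c$ with $c\in R$, and each such factor lies in $tD$. So $(t^n-1)/(t^n+1)\in D$. Hence for distinct $i,j<\omega$ the element
$$\frac{t^i-t^j}{t^i+t^j}$$
lies in $D$ if $i>j$, and in $-D$ if $i<j$. As $D$ and $-D$ are disjoint, the formula $(x-y)/(x+y)\in D$ has the order property. This contradicts stability.\end{proof}

\begin{theorem}\label{equivalence} For a stable theory $T$ the following two conditions are equivalent.
\begin{enumerate}
\item Every infinite field definable in a model of $T$ is separably closed.
\item Every definable endomorphism of such a field is a power of the Frobenius.
\end{enumerate}
Both hold if $T$ is superstable.\end{theorem}
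\begin{proof} Theorems \ref{main} and \ref{stable0} show that (1) implies (2). If an infinite definable field is not separably closed, it has a non-trivial finite Galois extension. This extension is definable, together with the elements of its Galois group. A non-trivial automorphism of finite order of an infinite field is not a power of the Frobenius, so (2) fails. Lastly, infinite superstable fields are algebraically closed by the theorem of Cherlin and Shelah \cite{CS80}.\end{proof}

\section{Bounded automorphisms and operators}
We return to the two problems on fields considered in \cite{Wa20}. Let $K$ be an infinite field definable in a sufficiently saturated model of a simple theory, and let $\Sigma$ be the family of partial types to which the generic types of $K$ are foreign. Write $\Scl(B)$ for the set of elements whose type over $B$ is $\Sigma$-analysable; it contains $\acl(B)$. A field automorphism $\sigma$ of $K$ is {\em $\Sigma$-bounded} if $\sigma(a)\in\Scl(A,a)$ for one small set $A$ and all $a\in K$. It is not required to respect any further structure.

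\begin{fact}[{\cite[Corollary 2.2]{Wa20}}]\label{Wagner} A $\Sigma$-bounded automorphism of $K$ has a type-definable graph.\end{fact}

\begin{corollary}\label{bounded} Suppose that the theory is superstable, or that it is stable and $K$ has positive characteristic. Then every $\Sigma$-bounded automorphism of $K$ is a power of the Frobenius.\end{corollary}
\begin{proof} By compactness, a function on a definable set with a type-definable graph is definable. Now use Fact \ref{Wagner} with Theorem \ref{equivalence} or Theorem \ref{stablep}.\end{proof}

In a Pfaffian family $(f_i)_{i<\alpha}$ of additive maps, each $f_i(xy)$ is a finite linear combination of products $f_j(x)f_k(y)$ with $j,k\le i$. The next corollary shows that an NIP expansion of an algebraically closed field of positive characteristic by such a family adds no new definable sets.

\begin{corollary} Let $K$ be algebraically closed of characteristic $p>0$, and $f:K\to K$ an additive map with $f(xy)=\sum_{i\le n}g_i(x)h_i(y)$ for some functions $g_i,h_i:K\to K$. If $(K,+,\cdot,f)$ is NIP, then $f$ is a $K$-linear combination of the maps $\varphi^k$ with $k\in\Z$.\end{corollary}
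\begin{proof} Let $U$ be the $K$-span of the maps $y\mapsto f(ay)$ for $a\in K$. It lies in the span of the $h_i$, so it has finite dimension, and its elements are definable and additive. For $a\in K$ and $h\in U$ let $\rho(a)h$ be the map $y\mapsto h(ay)$. Then $\rho$ is a ring homomorphism from $K$ to $\mathrm{End}_K(U)$. As $K$ is perfect, every $\rho(a)$ is a $p^j$-th power for all $j$, and is therefore diagonalizable. The $\rho(a)$ commute, so $U$ has a basis of common eigenvectors.

For such an eigenvector $h$ we have $h(ay)=\chi(a)h(y)$, where $\chi$ is a ring endomorphism of $K$. Then $h=h(1)\chi$ with $h(1)\ne0$, so $\chi$ is definable. By Theorem \ref{main} it is a power of the Frobenius. Since $f\in U$, we are done.\end{proof}

Corollary \ref{bounded} covers the stable examples of \cite{BHMP} and \cite{Wa20}. Differentially closed fields of characteristic zero with finitely many commuting derivations are superstable, and separably closed fields of positive characteristic are stable. The earlier proofs depend on a description of the algebraic closure in each of these theories. Ours uses none, and so applies equally to all their superstable, respectively stable, expansions.

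\end{document}
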